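# A short proof of Nelson's reduction of subconvexity to Eisenstein observables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let π be a cuspidal representation of GL₂ over a number field that is special at a large prime. Nelson proved that subconvexity for the character twists of π × π̄ implies subconvexity for the PGL₂-twists of ad π. We give a short proof that uses one period on GL₃ and one Iwahori-fixed vector. The proof also removes Nelson's assumption that the twisting representation is principal series at every place.

## 1. Introduction

Let $F$ be a number field with adele ring $\mathbb A$. We write $L$ for the finite part of an $L$-function and $C(\cdot)\ge1$ for the analytic conductor.

**Theorem.** *Given $F$ and $c_0,A_0,\delta_0>0$, there are $c,A,\delta>0$ with the following property. Let $\mathfrak q$ be a prime of $F$. Let $\pi$ be a unitary cuspidal representation of $\mathrm{GL}_2(\mathbb A)$ such that $\pi_{\mathfrak q}$ is a twist of the special representation, and put $P_\pi=\prod_{v\ne\mathfrak q}C(\pi_v)$. Suppose that*
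$$|L(\tfrac12,\pi\times\bar\pi\times\chi)|\le c_0\,C(\pi\times\bar\pi\times\chi)^{1/4-\delta_0}\,(P_\pi C(\chi))^{A_0}\tag{H}$$
*for all unitary Hecke characters $\chi$. Then every cuspidal representation $\tau$ of $\mathrm{PGL}_2(\mathbb A)$ satisfies*
$$|L(\tfrac12,\operatorname{ad}\pi\times\tau)|\le c\,C(\operatorname{ad}\pi\times\tau)^{1/4-\delta}\,(P_\pi C(\tau))^{A}.$$

### Previous work

Nelson [Ne, Theorems 1 and 2] proved this when every $\tau_v$ is a principal series. For other $\tau$, his result depends on a local conjecture. I know of no other proof.

Nelson works on the metaplectic group. He uses Waldspurger packets, Qiu's period formula and a regularized spectral expansion of $|\theta|^2$. He also develops a local theory of metaplectic triple product integrals, with separate arguments for complementary series.

### What is new

The proof below needs none of those tools and no lemma of [Ne]. It applies to every $\tau$, so it bypasses the local conjecture. Besides standard GL₂ and GL₃ theory, it uses only Lapid's theorem on the sign of central values.

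Put $\Pi=\operatorname{ad}\pi$ and $Q=\mathrm N\mathfrak q$. We use an identity of the shape
$$\frac1Q\sum_{\sigma\text{ of level }\mathfrak q}\frac{L(\frac12,\Pi\times\sigma)}{L(1,\operatorname{ad}\sigma)}\ \approx\ L(1,\Pi)+\frac1{\sqrt Q}\int L(\tfrac12,\Pi\times\chi)L(\tfrac12,\bar\chi)\,d\chi,$$
in which $\chi$ has small conductor. Hypothesis (H) says that the last term saves a power of $Q$. Amplification then finishes the proof.

The main point is Lemma 3. One Iwahori-fixed vector in $\Pi_{\mathfrak q}$ makes the weights on the left positive, and it also removes all characters ramified at $\mathfrak q$ from the right. At the other places, crude polynomial bounds suffice.

### Credits

The period and its two expansions are due to Kwan [Kw], and over number fields to Wu [Wu] and Yang [Ya]. We reprove what we need. It is noted in [GHLN] that inner products with theta series give another route to such identities.

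The use of a nonnegative first moment follows [CI] and [Li2]. Placing the fixed form $\tau$ in a family of level $\mathfrak q$ is Nelson's strategy, which he compares with Bykovskii's. The Iwahori-fixed Whittaker function is computed in full in [Ka]; we derive the few values we need. The finite-place vectors in Lemma 6 are Howe vectors. Lemma 5 is a quantitative form of the familiar use of Casimir operators in the Kirillov model (cf. [Ja], [MV, §3.2]). The amplifier is that of [DFI].

## 2. Notation and standard facts

Implied constants depend only on $F,c_0,A_0,\delta_0$ and on quantities called fixed. We may assume $\delta_0\le1/4$. Put $P=2P_\pi C(\tau)$, and let $\psi$ be the standard character of $\mathbb A/F$.

If $Q\le P$ or $Q$ is bounded, the convexity bound proves the theorem. So assume that $Q>P$ and that $Q$ is large. Then $\psi$ and $\tau$ are unramified at $\mathfrak q$, and $C(\Pi\times\tau)\ge Q^4$. It suffices to prove, for some fixed $\delta>0$, that
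$$L(\tfrac12,\Pi\times\tau)\ll P^{O(1)}Q^{1-\delta}.\tag{1}$$

Let $S$ consist of $\mathfrak q$, the infinite places, and the places where $\psi$, $\pi$ or $\tau$ ramifies. Then $e^{|S|}\le P^{O(1)}$. We write $L^S$ for an $L$-function with the factors at $S$ removed.

Embed $H=\mathrm{GL}_2$ in the upper left corner of $\mathrm{GL}_3$. Put
$$u_{ij}(x)=1+xE_{ij},\qquad a(y)=\operatorname{diag}(y,1,1),\qquad z(y)=\operatorname{diag}(y,y,1),\qquad N=\{u_{12}(x)\}.$$
Let $w$ be the permutation matrix $e_1\mapsto e_2\mapsto e_3\mapsto e_1$. Groups act on functions by right translation.

At a finite place, $\mathfrak o,\mathfrak p,\varpi,q$ have their usual meanings, and $\operatorname{vol}(\mathfrak o^\times)=1$. We give $\mathbb A/F$ volume one. The local measure on $N\backslash H$ is $|y|^{-1}d^\times t\,d^\times y\,dk$ in the coordinates $z(t)a(y)k$, where $dk$ is a probability measure.

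We use Tate's thesis, the spectral decomposition for $\mathrm{PGL}_2$ [MV, §2.2], the unfolding and unramified computation of Rankin–Selberg integrals [Co], and the following facts.

**(A) The adjoint lift** [GJ]. Since $\pi_{\mathfrak q}$ is special, $\pi$ is not dihedral. Thus $\Pi$ is a self-dual cuspidal representation of $\mathrm{PGL}_3(\mathbb A)$. Its component $\Pi_{\mathfrak q}$ is the Steinberg representation, of conductor $\mathfrak q^2$, and
$$L(s,\pi\times\bar\pi\times\chi)=L(s,\Pi\times\chi)L(s,\chi).$$
Local conductors of Rankin–Selberg products, and hence of $\Pi$, are polynomially bounded in those of the factors [BH]. Also $L(1,\Pi)\ll C(\Pi)^\varepsilon$ for fixed $\varepsilon>0$, and $L(1,\operatorname{ad}\tau)\ll C(\tau)^{O(1)}$ [Li1].

**(B) Bounds towards Ramanujan** [BB]. The local exponents of a unitary cuspidal representation of $\mathrm{GL}_2$ are at most $7/64<1/8$. Those of $\Pi$ are therefore at most $1/4$.

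**(C) Nonnegativity** [La]. If $\pi_1$ and $\pi_2$ are cuspidal, of orthogonal and symplectic type respectively, then $L(\frac12,\pi_1\times\pi_2)\ge0$.

This applies to $\Pi$ and any cuspidal $\sigma$ on $\mathrm{PGL}_2$. By (B) and self-duality, the local factors are positive at $\frac12$, and the finite ones are $\asymp1$. Hence $L^S(\frac12,\Pi\times\sigma)\ge0$. For a unitary Eisenstein representation $\sigma=\chi\boxplus\bar\chi$, this value is $|L^S(\frac12,\Pi\times\chi)|^2\ge0$.

**(D) Whittaker models.** Let $\rho$ be a generic irreducible unitary representation of $\mathrm{GL}_n(F_v)$, realized in its smooth $\psi_v$-Whittaker model.

- The norm $\|W\|^2=\int_{N_{n-1}\backslash \mathrm{GL}_{n-1}}|W|^2$ is invariant [Be, Ba]. Here $N_{n-1}$ is the upper unipotent group.
- For $v\mid\infty$, every smooth $\psi_v$-equivariant function on $\mathrm{GL}_{n-1}$ with compact support modulo $N_{n-1}$ is the restriction of some $W\in\rho$ [Ja, Ke].
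- Let $v$ be finite and $\psi_v$ unramified. There is a newvector $W^\circ$ with $W^\circ(1)=1$, fixed by all $k\in\mathrm{GL}_n(\mathfrak o)$ whose last row is $(0,\dots,0,1)$ modulo the conductor [JPSS].

For components of the generic spectrum of $\mathrm{PGL}_2$, (B) gives $\|W^\circ\|\ll1$. For $v\notin S$, Shintani's formula [Sh] and (B) show that the newvector of $\Pi_v$ satisfies
$$|W^\circ(\operatorname{diag}(\varpi^m,\varpi^{m'},1))|\le(m+1)^3q^{-3m/4}\qquad(m\ge m'\ge0),\tag{2}$$
and that the left side vanishes for all other $m,m'$.

**(E) The Steinberg representation** [Bo]. For an Iwahori subgroup $I$, its $I$-fixed vectors form a line. Each operator $\sum_{\gamma\in IgI/I}\gamma$ acts on this line by $\pm1$.

## 3. One period and its two expansions

For a smooth vector $\Phi\in\Pi$ with Whittaker function $W=\prod_vW_v$, put
$$J(g)=\int_{\mathbb A/F}\Phi(u_{12}(r)g)\psi(-r)\,dr,\qquad \Lambda(\Phi)=\int_{\mathbb A^\times/F^\times}J(z(t))\,d^\times t.$$
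Convergence in this section comes from the rapid decay of cusp forms. For every nonzero row vector $\xi\in F^3$ and every $B\ge0$,
$$\Phi(g)\ll_{\Phi,B}\big(\|\xi g\|\,|\det g|^{-1/3}\big)^B.\tag{3}$$
We apply this with $\xi g$ equal to the second or third row of $g$.

We will often use the relation
$$u_{13}(r)u_{32}(x)=u_{12}(rx)u_{32}(x)u_{13}(r).\tag{4}$$
Suppose that a function $R$, local or global, satisfies $R(u_{12}(r)u_{13}(r')g)=\psi(r)R(g)$. Put $f(x,y)=R(z(y)u_{32}(x))$. By (4), translating $R$ by $u_{13}(r)$, $u_{32}(r)$ or $z(t)$ replaces $f$ by, respectively,
$$\psi(-rx)f(x,y),\qquad f(x+r,y),\qquad f(tx,ty).\tag{5}$$

Define the local integrals
$$M_1(W_v)=\int W_v(z(y))\,d^\times y,\qquad M_2(W_v)=\int W_v(a(y)w)\,d^\times y,$$
$$Z(W_v,s,\chi_v)=\iint W_v(z(y)u_{32}(x))\,\chi_v(y/x)\,|y/x|^{s-1}\,d^\times x\,d^\times y.$$
For the vectors we use, the proofs of Lemmas 3 and 4 show that these converge absolutely when $\frac12<s<1$. They also show that the Mellin transforms in $y$ alone converge for all $\Re s>\frac12$.

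**Proposition 1.** *Suppose $W_v=W_v^\circ$ outside a finite set $S'\supseteq S$. For $\frac12<s<1$,*
$$\begin{aligned}\Lambda(\Phi)={}&L^{S'}(1,\Pi)\sum_{i=1,2}\ \prod_{v\in S'}M_i(W_v)\\&+\int L^{S'}(s,\Pi\times\chi)\,L^{S'}(1-s,\bar\chi)\prod_{v\in S'}Z(W_v,s,\chi_v)\,d\chi.\end{aligned}$$
*The integral is over unitary Hecke characters unramified outside $S'$, and $d\chi$ is dual to $d^\times t$.*

*Proof.* Let $R(g)=\int_{\mathbb A/F}J(u_{13}(r)g)\,dr$. Expand $J$ in a Fourier series along $u_{13}$, using (4). Expand $R$ along $u_{23}$, where the constant term vanishes by cuspidality. This gives
$$J(g)=\sum_{c\in F}R(u_{32}(c)g),\qquad R(g)=\sum_{b\in F^\times}W(z(b)g).\tag{6}$$

Put $f(x,t)=R(z(t)u_{32}(x))$. Apply (3) to $\Phi$ and its derivatives, and use (5). We find that $f$ is Schwartz–Bruhat in $x$, and smooth and rapidly decreasing in $t\in\mathbb A^\times/F^\times$, together with all its derivatives. Since $u_{32}(c)z(t)=z(t)u_{32}(ct)$, the first identity in (6) gives
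$$\Lambda(\Phi)=\int f(0,t)\,d^\times t+\int_{\mathbb A^\times}f(x,x)\,d^\times x.$$

Let $f_{s,\chi}(x)=\int f(x,t)\chi(t)|t|^{s-1}d^\times t$. This is an entire family of Schwartz–Bruhat functions. It decays rapidly in $\chi$ and in vertical strips. For $s=-1$, Mellin inversion gives
$$\int_{\mathbb A^\times}f(x,x)\,d^\times x=\int\left(\int_{\mathbb A^\times}f_{s,\chi}(x)\bar\chi(x)|x|^{1-s}\,d^\times x\right)d\chi.$$
The inner integral is a Tate integral. Move $s$ into $(\frac12,1)$. The only pole crossed is at $\chi|\cdot|^s=1$, and it contributes $\int_{\mathbb A}f_{0,1}(x)\,dx$. This is the integral over $t$ of
$$\begin{aligned}|t|^{-1}\int_{\mathbb A}f(x,t)\,dx&=\int_{\mathbb A/F}J(u_{32}(x)z(t))\,dx\\&=\iint_{(\mathbb A/F)^2}\Phi\big(u_{23}(r)u_{13}(x)a(1/t)w\big)\psi(-r)\,dr\,dx\\&=\sum_{b\in F^\times}W(a(b/t)w).\end{aligned}$$
The three steps use (6), left invariance under $w$, and Fourier expansion along $u_{12}$.

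The two terms outside the $\chi$-integral are thus the values at $s=1$ of two entire functions. For large $\Re s$, these functions unfold to
$$\int_{\mathbb A^\times}W(z(y))|y|^{s-1}d^\times y\qquad\text{and}\qquad\int_{\mathbb A^\times}W(a(y)w)|y|^{s-1}d^\times y.$$
The function $f_{s,\chi}$ unfolds in the same way.

For $v\notin S'$, (5) gives $W_v(z(y)u_{32}(x))=1_{\mathfrak o}(x)W_v(z(y))$. The integrals of $W_v(z(y))$ and $W_v(a(y))$ against $\chi_v(y)|y|^{s-1}$ vanish if $\chi_v$ is ramified. Otherwise both equal $L(s,\Pi_v\times\chi_v)$, because $\Pi_v$ is self-dual. The factors $1_{\mathfrak o}(x)$ contribute $L^{S'}(1-s,\bar\chi)$ to the Tate integral. The formula follows by analytic continuation. ∎

For a generic irreducible unitary representation $\sigma_v$ of $\mathrm{PGL}_2(F_v)$, put
$$h_v(\sigma_v)=\sum_V V(1)\int_{N\backslash H}W_v\overline V.$$
Here $V$ runs over an orthonormal basis of the Whittaker model, adapted to the decomposition under the maximal compact subgroup.

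At a prime $\mathfrak p\notin S$, define
$$T_{\mathfrak p^k}=q^{-k/2}\sum_{i=0}^k\ \sum_{b\in\mathfrak o/\mathfrak p^i}\begin{pmatrix}\varpi^i&b\\0&\varpi^{k-i}\end{pmatrix}.$$
Extend multiplicatively to $T_{\mathfrak n}$. These are the usual Hecke operators, with real eigenvalues $\lambda_\sigma(\mathfrak n)$. They also act on $\Pi$, through $H$.

From now on, $\Phi$ has $W_v=W_v^\circ$ for $v\notin S$. For $v\in S$, we take the vectors $W_v$ of Lemmas 3 and 6. Their local $\mathrm{GL}_3\times\mathrm{GL}_2$ integrals converge absolutely for $\Re s\ge\frac12$.

**Proposition 2.** *For $\mathfrak n$ prime to $S$,*
$$\Lambda(T_{\mathfrak n}\Phi)=\int\lambda_\sigma(\mathfrak n)\,\mu(\sigma)\,d\sigma,\qquad \mu(\sigma)=c_\sigma L^S(\tfrac12,\Pi\times\sigma)\prod_{v\in S}h_v(\sigma_v).$$
*The integral is over the cuspidal and unitary Eisenstein spectrum of $\mathrm{PGL}_2$ unramified outside $S$, with counting measure on the cuspidal part. Moreover $c_\sigma\ge0$ and $c_\tau\ge P^{-O(1)}$.*

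*Proof.* Put $\Phi_0(h)=\int\Phi(z(t)h)\,d^\times t$. By (3), this is a smooth function on $\mathrm{PGL}_2(F)\backslash\mathrm{PGL}_2(\mathbb A)$ whose derivatives all decay rapidly. Its spectral expansion therefore converges absolutely and locally uniformly. Its Whittaker coefficient is $\Lambda(\Phi)$. One-dimensional representations do not contribute to this coefficient, so
$$\Lambda(\Phi)=\int\sum_\varphi\langle\Phi_0,\varphi\rangle W_\varphi(1)\,d\sigma,$$
where $\varphi$ runs over an orthonormal basis of the vectors in $\sigma$ that are spherical outside $S$.

Now $\langle\Phi_0,\varphi\rangle$ is the $\mathrm{GL}_3\times\mathrm{GL}_2$ Rankin–Selberg integral at $\frac12$. By Schur's lemma, the map sending $\varphi$ to the $S$-part of $W_\varphi$ multiplies squared norms by a constant $c_\sigma\ge0$. Unfolding gives $\mu(\sigma)$, after we absorb a fixed measure constant into $c_\sigma$.

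The Rankin–Selberg norm formula [MV, Lemma 2.2.3] gives $c_\tau=e^{O(|S|)}/L^S(1,\operatorname{ad}\tau)$, and (A) gives the lower bound. Finally, replacing $\Phi$ by $T_{\mathfrak n}\Phi$ replaces $\Phi_0$ by $T_{\mathfrak n}\Phi_0$. ∎

## 4. The vector at 𝔮

**Lemma 3.** *There is $W\in\Pi_{\mathfrak q}$ with the following properties.*

1. *$\Re h_{\mathfrak q}(\sigma_{\mathfrak q})\ge0$ for every $\sigma$ in Proposition 2, and $\Re h_{\mathfrak q}(\tau_{\mathfrak q})\gg1/Q$.*
2. *$M_1(W),M_2(W)\ll1$.*
3. *For fixed $s\in(\frac12,1)$, we have $Z(W,s,\chi)\ll Q^{s-1}$. This integral vanishes if $\chi$ is ramified.*

*Proof.* Put
$$I=\begin{pmatrix}\mathfrak o^\times&\mathfrak o&\mathfrak p^{-1}\\ \mathfrak p&\mathfrak o^\times&\mathfrak o\\ \mathfrak p^2&\mathfrak p&\mathfrak o^\times\end{pmatrix},\qquad K_0=I\cap H,\qquad \eta=\begin{pmatrix}0&1\\ \varpi&0\end{pmatrix}\in H.$$
The group $I$ is the conjugate of the lower triangular Iwahori subgroup by $\operatorname{diag}(1,\varpi,\varpi^2)$. The element $\eta$ normalizes $K_0$. Let $W\ne0$ be fixed by $I$.

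*The values of $W$ on $H$.* The double cosets $N\backslash H/K_0$ are represented by
$$g=z(\varpi^j)a(\varpi^k)\eta^e\qquad(j,k\in\mathbb Z,\ e\in\{0,1\}).$$
The set $N\backslash NgK_0$ has measure $Q^k/(Q+1)$. The upper unipotent elements of $gIg^{-1}$ are those whose $(1,2)$, $(2,3)$ and $(1,3)$ entries lie in
$$\mathfrak p^k,\qquad\mathfrak p^j,\qquad\mathfrak p^{j+k+e-1}.\tag{7}$$
By $\psi$-equivariance, $W(g)=0$ unless $j,k\ge0$.

Suppose $j,k\ge0$. Write $I=I^+I^-$, with $I^+$ upper unipotent and $I^-$ lower triangular. For $t=z(\varpi^j)a(\varpi^k)$ we have $t^{-1}I^-t\subseteq I^-$. Also $\eta^{-1}I^-\eta\subseteq I$. Hence $IgI=I^+gI$.

By (7), this double coset consists of $Q^{2j+2k+e}$ cosets of $I$. The Whittaker character is trivial on $I^+$, so $W$ takes the value $W(g)$ on each of them. Thus (E) gives
$$W\big(z(\varpi^j)a(\varpi^k)\eta^e\big)=\pm Q^{-2j-2k-e}\,W(1)\qquad(j,k\ge0).\tag{8}$$
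Since $\|W\|\ne0$, we have $W(1)\ne0$. Normalize $W(1)=1$.

*Proof of 1.* Only $K_0$-fixed vectors $V$ contribute to $h_{\mathfrak q}$, and they form a space of dimension at most two. If this space is zero, then $h_{\mathfrak q}=0$.

Let $V$ be a $K_0$-fixed unit vector. Then so is $\eta V$, and hence $|V(a(\varpi^k)\eta^e)|\le1$. By (8),
$$(Q+1)\int_{N\backslash H}W\overline V=\sum_{j,k\ge0}\sum_{e=0,1}\pm Q^{-2j-k-e}\,\overline{V(a(\varpi^k)\eta^e)}=\overline{V(1)}+O(1/Q).$$
Therefore
$$(Q+1)h_{\mathfrak q}(\sigma_{\mathfrak q})=\sum_{V}|V(1)|^2+O(1/Q),$$
where $V$ runs over an orthonormal basis of the $K_0$-fixed space. If this space is nonzero, as it is for $\tau_{\mathfrak q}$, then it contains the newvector $V^\circ$. The sum is then at least $\|V^\circ\|^{-2}\gg1$. Since $Q$ is large, 1 follows.

*Proof of 2.* By (8), $|W(z(y))|=|W(a(y))|=|y|^21_{\mathfrak o}(y)$. The element $a(\varpi^{-2})w$ normalizes $I$, so (E) gives $W(a(y)w)=\pm W(a(\varpi^2y))$. Both bounds follow.

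*Proof of 3.* The vector $W$ is fixed by $u_{13}(\mathfrak p^{-1})$ and $u_{32}(\mathfrak p)$. So (5) gives
$$W(z(y)u_{32}(x))=1_{\mathfrak p}(x)\,W(z(y)).$$
The $y$-integral in $Z$ is $O(1)$. The $x$-integral $\int_{\mathfrak p}\bar\chi(x)|x|^{1-s}d^\times x$ is $O(Q^{s-1})$, and it vanishes for ramified $\chi$. ∎

## 5. The other places

Let $v\ne\mathfrak q$. Put $P_v=q\,C(\pi_v)C(\tau_v)$, where $q=2$ if $v$ is infinite. Then $\prod_{v\in S\smallsetminus\{\mathfrak q\}}P_v\ll P^2$. We write $X\preccurlyeq Y$ for $|X|\le P_v^{O(1)}Y$, with the exponent independent of $v$.

Call a vector $W$ in $\Pi_v$ or $\tau_v$ **controlled** if the following holds.

- For finite $v$: $\|W\|\preccurlyeq1$, and $W$ is fixed by the principal congruence subgroup of some level $\mathfrak p^r$ with $q^r\preccurlyeq1$.
- For infinite $v$: $\|DW\|\preccurlyeq1$ for each fixed $D$ in the universal enveloping algebra.

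**Lemma 4.** *Let $W\in\Pi_v$ be controlled, and fix $s\in(\frac12,1)$ and $B\ge2$. Then*
$$M_1(W),\ M_2(W)\preccurlyeq1,\qquad Z(W,s,\chi)\preccurlyeq C(\chi)^{-B}.$$

*Proof.* We first show that
$$W(a(y)),\ W(z(y))\ \preccurlyeq\ |y|^{1/2}(1+|y|)^{-B}.\tag{9}$$
We have $\int_{N\backslash H}|W(a(y)h)|^2dh=|y|\,\|W\|^2$. Local constancy in $h$, or the Sobolev inequality near $h=1$, gives $W(a(y))\preccurlyeq|y|^{1/2}$.

Translation by $u_{12}(r)$ multiplies $W(a(y))$ by $\psi(ry)$. At a finite place, this confines the support to $|y|\preccurlyeq1$. At an infinite place, it gives the decay in (9) when we apply the previous bound to derivatives of $W$ along $u_{12}$.

For $z(y)$, consider the involution $\iota(g)=w_0\,{}^tg^{-1}w_0^{-1}$, where $w_0=\operatorname{antidiag}(1,-1,1)$. It exchanges $u_{12}(r)$ and $u_{23}(r)$. Since $\Pi_v$ is self-dual, $W\mapsto W\circ\iota$ is an involution of its Whittaker model. It scales the invariant norm by a constant, so it is an isometry, and it preserves control. Since $\iota(a(y))=z(y)$ modulo the centre, (9) follows.

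Applying (9) to $W$ and $wW$ bounds $M_1$ and $M_2$. Now let $f(x,y)=(u_{32}(x)W)(z(y))$.

Suppose $v$ is finite. By (5), $f$ is supported on $|x|\preccurlyeq1$ and is invariant under $x\mapsto x+\mathfrak p^r$. Hence the $x$-integral in $Z$ vanishes unless $C(\chi)\preccurlyeq1$. On the support, $u_{32}(x)W$ is controlled, so (9) gives $Z\preccurlyeq1$.

Suppose $v$ is infinite. The proof of (9) uses only finitely many norms $\|DW\|$. So $f$ satisfies (9) with an extra factor $(1+|x|)^{O(1)}$. By (5), differentiating $W$ along $u_{13}$ and $u_{32}$ multiplies $f$ by linear functions of $x$ and differentiates it in $x$. Hence each fixed Schwartz seminorm of $f(\cdot,y)$ is $\preccurlyeq|y|^{1/2}(1+|y|)^{-B}$. Integration by parts in $x$ gives the bound for $Z$. ∎

**Lemma 5.** *Let $v$ be infinite, and let $W$ lie in $\Pi_v$ (with $n=3$) or $\tau_v$ (with $n=2$). Suppose that the restriction of $W$ to $\mathrm{GL}_{n-1}$ is supported in $N_{n-1}\Omega$ for a fixed compact set $\Omega$. Suppose also that each fixed derivative of this restriction is $\preccurlyeq1$ on $\Omega$. Then $W$ is controlled.*

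*Proof.* Take $n=3$. Let $\mathrm{ev}$ be evaluation at $1$, and let $\mathcal U$ be the enveloping algebra of $H$. We claim that for each element $Y$ of a fixed basis of the complexified Lie algebra,
$$\mathrm{ev}\circ Y=\mathrm{ev}\circ D_Y,$$
where $D_Y\in\mathcal U$ has bounded degree and coefficients $\preccurlyeq1$. At a complex place, we treat the two copies of $\mathfrak{gl}_3$ separately.

The central character is trivial, so $E_{33}$ acts as $-E_{11}-E_{22}\in\mathcal U$. Also
$$\mathrm{ev}\circ E_{13}=0,\qquad \mathrm{ev}\circ E_{12}=\mathrm{ev}\circ E_{23}=c_\psi\,\mathrm{ev}$$
for a fixed $c_\psi\ne0$. It remains to treat $E_{32}$ and $E_{31}$.

The Casimir elements $\mathcal C_2=\sum E_{ij}E_{ji}$ and $\mathcal C_3=\sum E_{ij}E_{jk}E_{ki}$ act by scalars $\preccurlyeq1$. Expand them in the Poincaré–Birkhoff–Witt basis for the order $E_{13},E_{12},E_{23},E_{32},E_{31},E_{21}$, followed by the diagonal elements. Only monomials of weight zero occur. So, as operators on $\Pi_v$,
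$$\mathcal C_2=2E_{13}E_{31}+2E_{23}E_{32}+D_1,$$
$$\mathcal C_3=E_{13}(\cdots)+3E_{12}E_{23}E_{31}+E_{23}E_{32}D_2+D_3,$$
with fixed $D_i\in\mathcal U$. Apply $\mathrm{ev}$. The first equation determines $2c_\psi\,\mathrm{ev}\circ E_{32}$ in the required form. The second then determines $3c_\psi^2\,\mathrm{ev}\circ E_{31}$. This proves the claim.

For $h\in H$ we have $(YW)(h)=\mathrm{ev}\big((\operatorname{Ad}(h)Y)\,hW\big)$. By the claim, $Y$ therefore acts on restrictions to $H$ as a differential operator of bounded order. Its coefficients are combinations of fixed smooth functions with scalars $\preccurlyeq1$. Iterating, $(DW)|_H$ is supported in $N\Omega$ and is $\preccurlyeq1$, for each fixed $D$. Hence $\|DW\|\preccurlyeq1$ by (D).

For $n=2$ the same argument applies, using $\mathcal C_2=2E_{12}E_{21}+(\text{diagonal terms})$. ∎

**Lemma 6.** *For $v\in S\smallsetminus\{\mathfrak q\}$ there is a controlled $W\in\Pi_v$, with $W|_H$ compactly supported modulo $N$, such that $h_v(\sigma_v)\ge0$ for all $\sigma_v$ and $h_v(\tau_v)\ge P_v^{-O(1)}$.*

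*Proof. Finite places.* We may assume that $\psi_v$ is unramified. At the finitely many other places, conjugate the construction by a fixed diagonal matrix.

Choose $m\ge1$ with $q^m\preccurlyeq1$ such that the conductors of $\Pi_v$ and $\tau_v$ divide $\mathfrak p^m$. Let $W$ be the average of
$$\psi(-x_2-x_3)\,u_{13}(x_1)u_{23}(x_2)u_{12}(x_3)W^\circ$$
over $x_1\in\mathfrak p^{-2m}$ and $x_2,x_3\in\mathfrak p^{-m}$. It is fixed by the principal congruence subgroup of level $\mathfrak p^{5m}$.

Evaluate $W$ at $h\in H$ with bottom row $(c,d)$. The matrices $u_{13}(x_1)u_{23}(x_2)$ contribute the factor $\psi(cx_1+dx_2)$. So $W(h)=0$ unless $c\in\mathfrak p^{2m}$ and $d\in1+\mathfrak p^m$. In that case $h\in Na(y)k$ for some $y$, where $k=\left(\begin{smallmatrix}1&0\\c&d\end{smallmatrix}\right)$. Since $u_{12}(-x_3)\,k\,u_{12}(x_3)\in\mathrm{GL}_2(\mathfrak o)$,
$$W^\circ(a(y)k\,u_{12}(x_3))=\psi(yx_3)W^\circ(a(y)).$$
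The average over $x_3$ now forces $y\in1+\mathfrak p^m$. Thus $W|_H$ is supported on $NK'$ and equals $1$ on the group
$$K'=\begin{pmatrix}1+\mathfrak p^m&\mathfrak o\\ \mathfrak p^{2m}&1+\mathfrak p^m\end{pmatrix}.$$
So $\|W\|\le1$, and
$$h_v(\sigma_v)=\operatorname{vol}(N\backslash NK')\sum_V|V(1)|^2\ge0,$$
where $V$ runs over an orthonormal basis of the $K'$-fixed vectors. For $\tau_v$, the newvector shows that the sum is $\gg1$. The volume is $q^{-O(m)}$.

*Infinite places.* Choose $V_0\in\tau_v$ such that $y\mapsto V_0(a(y))$ is a fixed smooth bump function with $V_0(1)=1$. By Lemma 5, $V_0$ is controlled. By the Sobolev inequality, its first derivatives are $\preccurlyeq1$ on a fixed neighbourhood of $1$ in $H$. Hence $\Re V_0\ge\frac12$ on a ball about $1$ of radius $P_v^{-O(1)}$.

Let $\beta\ge0$ be a smooth function of integral one, supported in this ball, with each fixed derivative $\preccurlyeq1$. Put $\beta^*(h)=\beta(h^{-1})$ and $\kappa=\beta*\beta^*$. By (D), there is $W\in\Pi_v$ with
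$$W(h)=\int_{F_v}\kappa(u_{12}(r)h)\psi(-r)\,dr\qquad(h\in H).$$
It is controlled by Lemma 5.

The operator $\sigma_v(\beta)$ is smoothing, so the functional $V\mapsto(\sigma_v(\beta)V)(1)$ is bounded on the Hilbert space of $\sigma_v$. Write it as $\langle V,\xi\rangle$. Since $\sigma_v(\kappa)=\sigma_v(\beta)\sigma_v(\beta)^*$, unfolding gives
$$\int_{N\backslash H}W\overline V=\overline{(\sigma_v(\kappa)V)(1)}=\langle\sigma_v(\beta)\xi,V\rangle.$$
Expanding the smooth vector $\sigma_v(\beta)\xi$ in our basis, we obtain
$$h_v(\sigma_v)=(\sigma_v(\beta)\xi)(1)=\|\xi\|^2\ge0.$$
For $\sigma_v=\tau_v$ we have $\|\xi\|\,\|V_0\|\ge|\int\beta V_0|\ge\frac12$. Hence $h_v(\tau_v)\gg1$. ∎

## 6. Proof of the theorem

By (C), Proposition 2, and Lemmas 3 and 6,
$$\Re\mu(\sigma)\ge0\ \text{ for all }\sigma,\qquad 0\le L(\tfrac12,\Pi\times\tau)\le P^{O(1)}\,Q\,\Re\mu(\tau).\tag{10}$$

**Proposition 7.** *Let $\mathfrak n$ be prime to $S$ and a product of at most four primes, counted with multiplicity. For fixed $\varepsilon>0$,*
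$$\Lambda(T_{\mathfrak n}\Phi)\ll P^{O(1)}\left(Q^\varepsilon(\mathrm N\mathfrak n)^{-1/4}+Q^{-\delta_0}(\mathrm N\mathfrak n)^{O(1)}\right).$$

*Proof.* Apply Proposition 1 to $T_{\mathfrak n}\Phi$, with $s=\frac12+\delta_0$ and $S'=S\cup\{\mathfrak p\mid\mathfrak n\}$. For $\mathfrak p^k\,\|\,\mathfrak n$, the local vector is $W'=T_{\mathfrak p^k}W^\circ$. It is fixed by the principal congruence subgroup of level $\mathfrak p^k$, and $\|W^\circ\|\ll1$ by (2). So $W'$ is controlled. Removing the Euler factors at $S'$ costs a factor $P^{O(1)}$.

*The main terms.* Write the matrices in $T_{\mathfrak p^k}$ as $u_{12}(b\varpi^{i-k})\operatorname{diag}(\varpi^i,\varpi^{k-i},1)$. In $W'(z(y))$, the terms with $i<k-i$ vanish because of the support of $W^\circ$. For the other terms, the sum over $b$ vanishes unless $i=k$. The same holds for $W'(a(y)w)$, since conjugation by $w$ moves $H$ to the lower right corner. Thus
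$$W'(z(y))=q^{k/2}W^\circ(\operatorname{diag}(\varpi^ky,y,1)),\qquad W'(a(y)w)=q^{k/2}W^\circ(\operatorname{diag}(y,\varpi^k,1)).$$
By (2), $M_1(W'),M_2(W')\ll q^{-k/4}$. By (A) and Lemmas 3 and 4, the main terms are $\ll P^{O(1)}Q^\varepsilon(\mathrm N\mathfrak n)^{-1/4}$.

*The integral over $\chi$.* By Lemma 3, only characters unramified at $\mathfrak q$ occur. For these, $C(\pi\times\bar\pi\times\chi)\le Q^2(PC(\chi))^{O(1)}$. The function
$$G(u)=L(u,\Pi\times\chi)L(1-u,\bar\chi)$$
is holomorphic and of finite order in $\frac12\le\Re u\le2$. On the left edge, $|G(u)|=|L(u,\pi\times\bar\pi\times\chi)|$. So (H), applied to $\chi|\cdot|^{u-1/2}$, gives there
$$G(u)\ll Q^{1/2-2\delta_0}\big(P\,C(\chi)\,|u+1|\big)^{O(1)}.$$
The same bound holds on the right edge, by absolute convergence of the first factor and the functional equation for the second. By the Phragmén–Lindelöf principle, it holds at $u=s$.

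Lemma 3 supplies the factor $Q^{s-1}=Q^{\delta_0-1/2}$. At the other places of $S'$, apply Lemma 4 with $B$ large and fixed. The integral is then
$$\ll Q^{-\delta_0}(P\,\mathrm N\mathfrak n)^{O(1)}\int C(\chi)^{-B/2}\,d\chi\ll Q^{-\delta_0}(P\,\mathrm N\mathfrak n)^{O(1)}.\qquad∎$$

**Amplification.** Let $X=Q^\alpha$, with $\alpha>0$ small and fixed. Let $\mathcal L$ be the set of primes outside $S$ with norm in $[X,2X]$. Since $|S|\ll\log Q$ and $Q$ is large, the prime ideal theorem gives $|\mathcal L|\ge X^{1/2}$.

Because $\lambda_\tau(\mathfrak p)^2-\lambda_\tau(\mathfrak p^2)=1$, each $\mathfrak p\in\mathcal L$ admits an ideal $\mathfrak n_{\mathfrak p}\in\{\mathfrak p,\mathfrak p^2\}$ and a sign $\epsilon_{\mathfrak p}$ with $\epsilon_{\mathfrak p}\lambda_\tau(\mathfrak n_{\mathfrak p})\ge\frac12$. The amplifier
$$\mathcal A(\sigma)=\frac1{|\mathcal L|}\sum_{\mathfrak p\in\mathcal L}\epsilon_{\mathfrak p}\lambda_\sigma(\mathfrak n_{\mathfrak p})$$
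is real, and $\mathcal A(\tau)\ge\frac12$.

Expand $\mathcal A(\sigma)^2$ using multiplicativity and the relations
$$\lambda_\sigma(\mathfrak p)^2=1+\lambda_\sigma(\mathfrak p^2),\qquad\lambda_\sigma(\mathfrak p^2)^2=1+\lambda_\sigma(\mathfrak p^2)+\lambda_\sigma(\mathfrak p^4).$$
The result is $|\mathcal L|^{-1}+\sum_{\mathfrak n}b_{\mathfrak n}\lambda_\sigma(\mathfrak n)$ with $\sum|b_{\mathfrak n}|\ll1$. Each $\mathfrak n$ is a product of at most four primes and satisfies $X^2\le\mathrm N\mathfrak n\le(2X)^4$.

By the nonnegativity in (10), and Propositions 2 and 7,
$$\tfrac14\Re\mu(\tau)\le\Re\int\mathcal A(\sigma)^2\mu(\sigma)\,d\sigma\ll P^{O(1)}\left(Q^\varepsilon X^{-1/2}+Q^{-\delta_0}X^{O(1)}\right).$$
The exponent of $X$ in the last term does not depend on $\alpha$ or $\varepsilon$. Choose $\alpha$ so small that $X^{O(1)}\le Q^{\delta_0/2}$, and take $\varepsilon=\alpha/4$. Then $\Re\mu(\tau)\ll P^{O(1)}Q^{-\delta}$ with $\delta=\min(\alpha/4,\delta_0/2)$. By (10), this proves (1), and hence the theorem. ∎
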